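\documentclass[reqno,a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\widehat{\mathcal{D}}}
\newcommand{\om}{\omega}
\newcommand{\omg}{\widehat{\omega}}
\newcommand{\omt}{\widetilde{\omega}}
\renewcommand{\H}{\mathcal{H}}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\begin{document}

\title[Harmonic conjugates via three circles]{Harmonic conjugates on weighted Bergman spaces via three circles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a radial weight $\omega$ on the unit disc, let $\widetilde{\omega}(r)=(1-r)^{-1}\int_r^1\omega(s)\,ds$, and suppose that $\widetilde\omega$ is integrable. Pel\'aez and R\"atty\"a proved that, for $0<p<\infty$, the norm of a normalized function $f$ in the Bergman space $A^p_\omega$ is controlled by $\int_0^1\sup_{s<r}M_p^p(s,\operatorname{Re}f)\,\widetilde{\omega}(r)\,dr$ exactly when the tail integral of $\widetilde{\omega}$ is doubling.

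We give a short proof of this theorem. On the essential range $0<p\le1$, the sufficiency comes from Hardy's three circles theorem applied to the sum of $f$ and its reflection in a circle, and no estimate for $f'$ is needed. The necessity reduces to Chebyshev's inequality.
\end{abstract}

\maketitle

\section{Introduction and main results}

Write $\H(\D)$ for the set of analytic functions in the unit disc $\D$. For $0<p<\infty$, the integral means of a continuous function $f$ are
$$
M_p(r,f)=\left(\frac1{2\pi}\int_0^{2\pi}|f(re^{i\theta})|^p\,d\theta\right)^{\frac1p}.
$$
By a radial weight we mean a nonnegative $\om\in L^1([0,1))$ whose tail $\omg(r)=\int_r^1\om(s)\,ds$ is positive for every $0\le r<1$. It induces the Bergman space $A^p_\om$ of those $f\in\H(\D)$ for which
$$
\|f\|_{A^p_\om}^p=2\int_0^1M_p^p(r,f)\,\om(r)\,r\,dr<\infty.
$$
The class $\DD$ is formed by the radial weights with $\omg(r)\le C\omg\left(\frac{1+r}2\right)$ for all $0\le r<1$ and some $C=C(\om)$; see \cite{Pel,PR21} for its theory. To each radial weight we associate the function
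$$
\omt(r)=\frac{\omg(r)}{1-r},\quad 0\le r<1.
$$

How well the real part of an analytic function controls the function itself depends on $p$. If $1<p<\infty$, the theorem of M.~Riesz \cite[Theorem~4.1]{Duren} gives
\begin{equation}\label{eq:riesz}
M_p(r,f)\le C(p)M_p(r,\Real f),\quad 0<r<1,\quad f\in\H(\D),\quad f(0)\in\R.
\end{equation}
This fails for $0<p\le1$. Hardy and Littlewood \cite{HL} showed that on this range the boundedness of $M_p(r,\Real f)$ still forces $M_p^p(r,f)=O\left(\log\frac e{1-r}\right)$, and other rates of growth were studied by Shields and Williams \cite{SW} and by Pavlovi\'c \cite{Pav99}. In Bergman spaces the logarithmic loss is accounted for by passing from $\om$ to $\omt$. The precise statement is the following theorem of Pel\'aez and R\"atty\"a \cite[Theorem~2]{PR}, and our aim is to give it a simpler proof.

\begin{theorem}\label{th:main}
Let $0<p<\infty$, and suppose that both $\om$ and $\omt$ are radial weights. Then $\omt\in\DD$ if and only if there is a constant $C=C(p,\om)>0$ such that
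\begin{equation}\label{eq:main}
\|f\|^p_{A^p_\om}\le C\int_0^1\sup_{0<s<r}M_p^p(s,\Real f)\,\omt(r)\,dr,\quad f\in\H(\D),\quad f(0)\in\R.
\end{equation}
\end{theorem}

The function $f\equiv i$ shows that a normalization is necessary. It is implicit in \cite{PR}, where the proof is carried out for $f(0)=0$. For arbitrary $f$ one adds $C|\Imag f(0)|^p$ to the right hand side of \eqref{eq:main}.

For $p>1$ the proof in \cite{PR} relies on \eqref{eq:riesz}, and so does ours. The difficulty is in the case $0<p\le1$, where $|\Real f|^p$ is not subharmonic unless $p=1$. There the argument of \cite{PR} goes from $f$ to $f'$ by the Littlewood--Paley type embedding $D^p_{p-1}\subset H^p$ \cite{Lue}, and from $f'$ to $\Real f$ by Pavlovi\'c's estimate \cite[Lemma~2.2]{Pav99}
\begin{equation}\label{eq:pav}
M_p(r,f')\le\frac{C(p)}{\rho-r}\sup_{0<s<\rho}M_p(s,\Real f),\quad 0\le r<\rho<1.
\end{equation}
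The proof in \cite{PR} also draws on two descriptions of $\DD$ from \cite{Pel,PR21}. We use none of these results. The sufficiency will be obtained by summing the next inequality.

\begin{proposition}\label{pr:step}
Let $0<p\le1$ and $f\in\H(\D)$. Then
$$
M_p^p(r^2,f)\le M_p^p(r^4,f)+14\sup_{0<s<r}M_p^p(s,\Real f),\quad 0<r<1.
$$
\end{proposition}

With a constant depending on $p$, this can also be derived from \eqref{eq:pav} and the Hardy--Littlewood maximal theorem, so what we contribute is its direct proof. The idea is that $f(z)+\overline{f(c^2/\overline z)}$ is analytic in an annulus and equals $2\Real f$ on the circle $|z|=c$. The $p$-th power of its modulus is subharmonic for every $p>0$, and therefore the three circles theorem carries information away from that circle.

The remaining ideas have well-known sources. The reflection is that of Schwarz. Bounding a quantity by a small multiple, or a fractional power, of itself is the device behind the estimates for $|\Real f|^p$ of Hardy and Littlewood \cite{HL} and Fefferman and Stein \cite{FS}; see also \cite{Pav94}, and \cite{Fer} for a recent use in weighted Bergman spaces. Summation over dyadic radii is standard in the subject. For the necessity we test with monomials, as is done in \cite{PR}, but then obtain the doubling property directly from Chebyshev's inequality.

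The proofs are given in Section~\ref{sec:proofs}. That section ends with the two further equivalent conditions listed in \cite[Theorem~8]{PR}. The other theorems of \cite{PR} are not considered here.

Throughout, $a\lesssim b$ means that $a\le Cb$ with a constant $C$ that depends at most on $p$ and $\om$. We abbreviate the tail of $\omt$ to
$$
W(r)=\int_r^1\omt(s)\,ds,\quad 0\le r<1.
$$

\section{Proofs of Theorem~\ref{th:main} and Proposition~\ref{pr:step}}\label{sec:proofs}

We need two classical facts due to Hardy \cite{Hardy}, both valid for $0<p<\infty$. First, $M_p(r,f)$ is nondecreasing in $r$ if $f\in\H(\D)$. Second, if $0<a<b$ and $G$ is analytic in an open annulus containing $\{a\le|z|\le b\}$, then
\begin{equation}\label{eq:hardy}
M_p(a^\lambda b^{1-\lambda},G)\le M_p(a,G)^\lambda M_p(b,G)^{1-\lambda},\quad 0<\lambda<1.
\end{equation}
For $G\not\equiv0$ this is the maximum principle for the subharmonic function $|z|^\alpha M_p^p(|z|,G)$, with $\alpha\in\R$ chosen so that its values on $|z|=a$ and $|z|=b$ agree.

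\begin{proof}[Proof of Proposition~\ref{pr:step}]
Fix $0<r<1$, let $g(z)=f(rz)$, and set
$$
\Delta(s,t)=\frac1{2\pi}\int_0^{2\pi}\left|g(se^{i\theta})+\overline{g(te^{i\theta})}\right|^p\,d\theta,\quad 0<s,t<1.
$$
Since $g$ is bounded in $\D$, the numbers
$$
A=\sup_{0<t<1}\Delta(t,t^3)\quad\text{and}\quad B=\sup_{0<t<1}\Delta(t,t)=2^p\sup_{0<s<r}M_p^p(s,\Real f)
$$
are finite. Let $0<t<1$. The identity $a+\overline c=(a+\overline b)-(b+\overline b)+(b+\overline c)$ and the subadditivity of $|\cdot|^p$ give
$$
\Delta(t^2,t^{18})\le\Delta(t^2,t^6)+\Delta(t^6,t^6)+\Delta(t^6,t^{18})\le2A+B.
$$
The function $G(z)=g(z)+\overline{g(t^{20}/\overline z)}$ is analytic in $t^{20}<|z|<1$, and $M_p^p(s,G)=\Delta(s,t^{20}/s)$. Thus \eqref{eq:hardy}, with $a=t^{10}$, $b=t^2$ and $\lambda=\frac38$, yields
$$
\Delta(t^5,t^{15})\le\Delta(t^{10},t^{10})^{\frac38}\Delta(t^2,t^{18})^{\frac58}\le B^{\frac38}(2A+B)^{\frac58}.
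$$
Taking the supremum over $t$ we get $A^8\le B^3(2A+B)^5$. Hence either $A\le B$ or $A^3\le3^5B^3$, and in both cases $A\le7B$. By subadditivity again,
\[
M_p^p(r^2,f)-M_p^p(r^4,f)=M_p^p(r,g)-M_p^p(r^3,g)\le\Delta(r,r^3)\le7B.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Write $F(r)=M_p^p(r,f)$ and $h(r)=\sup_{0<s<r}M_p^p(s,\Real f)$. Both functions are nondecreasing.

Assume first that $\omt\in\DD$, and let $f(0)\in\R$. Since $|f(0)|^p\le h(r)$ for all $r$, we may subtract $f(0)$ and suppose that $f(0)=0$. Put $r_n=2^{-2^{-n}}$ for $n\ge-1$, so that $r_0=\frac12$ and $r_{n+1}^2=r_n$. Then
$$
F(r_{n+1})-F(r_n)\lesssim h(r_{n+2}),\quad n\ge0,
$$
by Proposition~\ref{pr:step} if $p\le1$, and by \eqref{eq:riesz} if $p>1$. The means of $f(z)/z$ are nondecreasing, so $F(r_0)\le r_1^pF(r_1)$, and hence also $F(r_0)\lesssim F(r_1)-F(r_0)\lesssim h(r_2)$. For $r_N<r\le r_{N+1}$ and $N\ge0$, summation gives
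\begin{equation}\label{eq:means}
F(r)\le F(r_{N+1})\lesssim\sum_{n=0}^Nh(r_{n+2})\lesssim\int_0^rh(t^{\frac18})\,\frac{dt}{1-t}.
\end{equation}
The last step holds because $t^{\frac18}\ge r_{n+2}$ on $[r_{n-1},r_n]$ and $\int_{r_{n-1}}^{r_n}\frac{dt}{1-t}=\log(1+r_n)\ge\log\frac32$. The monotonicity of $F$, \eqref{eq:means} and Fubini's theorem now imply
$$
\|f\|_{A^p_\om}^p\lesssim\int_{\frac12}^1F(r)\om(r)\,dr\lesssim\int_0^1h(t^{\frac18})\,\omt(t)\,dt.
$$
It remains to remove the exponent $\frac18$. If the set $\{t:h(t)>\lambda\}$ is not empty, it is an interval with endpoints $a$ and $1$ for some $0\le a<1$, and then $\{t:h(t^{1/8})>\lambda\}$ has endpoints $a^8$ and $1$. The hypothesis gives $W(a^2)\lesssim W\big(\frac{1+a^2}2\big)\le W(a)$, and thus $W(a^8)\lesssim W(a)$. Integrating over $\lambda>0$ we obtain
$$
\int_0^1h(t^{\frac18})\,\omt(t)\,dt\lesssim\int_0^1h(t)\,\omt(t)\,dt,
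$$
and \eqref{eq:main} follows.

Conversely, assume \eqref{eq:main}, and take $f(z)=z^n$ with $n\in\N$. With $x=np$ we have $h(s)\le s^x$ and, by Fubini's theorem, $\|f\|^p_{A^p_\om}=2(x+1)\int_0^1s^x\omg(s)\,ds$. So there is $K>0$ such that
\begin{equation}\label{eq:moments}
\int_0^1x(1-s)\,s^x\omt(s)\,ds\le K\int_0^1s^x\omt(s)\,ds,\quad x=p,2p,3p,\dots
\end{equation}
Given $\frac12\le r<1$, choose such an $x$ with $\frac{4K}{1-r}\le x\le\frac{4K}{1-r}+p$. Then $x(1-s)\ge2K$ for $s\le\frac{1+r}2$, so by \eqref{eq:moments} the interval $\left[0,\frac{1+r}2\right]$ carries at most half of the mass of $s^x\omt(s)\,ds$. Therefore
$$
r^xW(r)\le\int_0^1s^x\omt(s)\,ds\le2\int_{\frac{1+r}2}^1s^x\omt(s)\,ds\le2W\left(\frac{1+r}2\right).
$$
Here $r^x\ge2^{-p}4^{-4K}$, because $r^{1/(1-r)}\ge\frac14$ on $\left[\frac12,1\right)$. For $0\le r<\frac12$ the quotient $W(r)/W\left(\frac{1+r}2\right)$ is at most $W(0)/W\left(\frac34\right)$. Thus $\omt\in\DD$.
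\end{proof}

Theorem~\ref{th:main} is now proved. The two conditions that \cite[Theorem~8]{PR} adds to it were not needed above, but they are easily recovered.

\begin{corollary}\label{co:more}
Let $p$ and $\om$ be as in Theorem~\ref{th:main}. Then the following conditions are equivalent:
\begin{enumerate}
\item[\rm(i)] $\omt\in\DD$;
\item[\rm(ii)] $\|f\|_{A^p_\om}\lesssim\|f\|_{A^p_{\omt}}$ for all $f\in\H(\D)$;
\item[\rm(iii)] $\omg(r)\lesssim W(r)$ for all $0\le r<1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Assume (i). After multiplying $f$ by a unimodular constant we have $f(0)\in\R$. Since $h\le F$ and $F$ is nondecreasing, \eqref{eq:main} gives
$$
\|f\|^p_{A^p_\om}\lesssim\int_{\frac12}^1F(r)\omt(r)\,dr\le\|f\|^p_{A^p_{\omt}},
$$
which is (ii). Conversely, (ii) applied to the monomials yields \eqref{eq:moments}, and hence (i).

Next, (i) implies
$$
\omg\left(\frac{1+r}2\right)\log2\le\int_r^{\frac{1+r}2}\omt(s)\,ds\le W(r)\lesssim W\left(\frac{1+r}2\right).
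$$
This is (iii) on $\left[\frac12,1\right)$, and on $\left[0,\frac12\right]$ the inequality is trivial. Finally, (iii) says that $-W'(s)/W(s)\le C/(1-s)$, and integration over $\left[r,\frac{1+r}2\right]$ gives $W(r)\le2^CW\left(\frac{1+r}2\right)$, which is (i).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Duren} P.~L. Duren, \emph{Theory of $H^p$ Spaces}, Academic Press, New York--London, 1970.

\bibitem{FS} C.~Fefferman and E.~M. Stein, $H^p$ spaces of several variables, Acta Math. 129 (1972), 137--193.

\bibitem{Fer} T.~Ferguson, Boundedness of harmonic conjugation on weighted Bergman spaces, arXiv:2501.00631.

\bibitem{Hardy} G.~H. Hardy, The mean value of the modulus of an analytic function, Proc. London Math. Soc. (2) 14 (1915), 269--277.

\bibitem{HL} G.~H. Hardy and J.~E. Littlewood, Some properties of conjugate functions, J. Reine Angew. Math. 167 (1932), 405--423.

\bibitem{Lue} D.~H. Luecking, A new proof of an inequality of Littlewood and Paley, Proc. Amer. Math. Soc. 103 (1988), 887--893.

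\bibitem{Pav94} M.~Pavlovi\'c, On subharmonic behaviour and oscillation of functions on balls in $\R^n$, Publ. Inst. Math. (Belgrade) 55 (1994), 18--22.

\bibitem{Pav99} M.~Pavlovi\'c, On harmonic conjugates with exponential mean growth, Czechoslovak Math. J. 49 (1999), 733--742.

\bibitem{Pel} J.~\'A. Pel\'aez, Small weighted Bergman spaces, in: Proceedings of the Summer School in Complex and Harmonic Analysis, and Related Topics, University of Eastern Finland, 2016.

\bibitem{PR} J.~\'A. Pel\'aez and J.~R\"atty\"a, Harmonic conjugates on Bergman spaces induced by doubling weights, arXiv:1907.10563.

\bibitem{PR21} J.~\'A. Pel\'aez and J.~R\"atty\"a, Bergman projection induced by radial weight, Adv. Math. 391 (2021), 107950.

\bibitem{SW} A.~L. Shields and D.~L. Williams, Bounded projections and the growth of harmonic conjugates in the unit disc, Michigan Math. J. 29 (1982), 3--25.

\end{thebibliography}

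\end{document}
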